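\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\renewcommand{\thesection}{\Roman{section}}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\DeclareMathOperator{\Ric}{Ric}
\DeclareMathOperator{\Hess}{Hess}
\DeclareMathOperator{\Vol}{Vol}
\DeclareMathOperator{\Area}{Area}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\tr}{tr}

\begin{document}

\title{Splitting and rigidity of self-similar spacetimes\\ with compact Cauchy hypersurfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}
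\maketitle

\begin{abstract}
In 1986 Eardley, Isenberg, Marsden and Moncrief proved that a spatially compact vacuum spacetime with a homothetic, non-Killing vector field is a Lorentzian cone, provided that it has a Cauchy hypersurface of constant mean curvature. Vacuum spacetimes without such hypersurfaces exist. We remove the hypothesis, in every spacetime dimension $\geq 3$, and we also allow the self-similarity to be discrete. The first part of the paper uses only causality. We show that a homothety of ratio $\neq1$ of a globally hyperbolic spacetime with compact Cauchy hypersurfaces always acts freely, properly and cocompactly, whatever the causal character of its orbits. In the second part we add the timelike convergence condition and prove that the spacetime is then, up to time reversal, the cone $-dt^2+t^2h$ over a closed Riemannian manifold. It follows that every conformal symmetry of a spatially compact vacuum spacetime is an isometry, unless the spacetime lies in the cone over a negative Einstein manifold. In dimension four the only exceptions are the flat Milne models.
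\end{abstract}

\section{Introduction}\label{s1}

Let $(M^{n+1},g)$ be a spacetime, with $n\geq2$. A \emph{homothety} of \emph{ratio} $\lambda>0$ is a diffeomorphism $\varphi$ of $M$ with $\varphi^*g=\lambda^2g$. We call it \emph{strict} if $\lambda\neq1$, and we then call $(M,g)$ \emph{self-similar}. The vacuum Einstein equation has no length scale. Its self-similar solutions are the fixed points and periodic orbits of the evolution modulo rescaling, so they are natural candidates for asymptotic states. Many have non-compact Cauchy hypersurfaces, the Kasner spacetimes among them. Our concern is with \emph{spatially compact} spacetimes, that is, globally hyperbolic spacetimes with compact Cauchy hypersurfaces.

The basic examples in this class are the \emph{Lorentzian cones}
\begin{equation}\label{cone}
M=(0,\infty)\times S,\qquad g=-dt^2+t^2h,
\end{equation}
over closed Riemannian manifolds $(S^n,h)$. A cone is Ricci-flat exactly when $\Ric_h=-(n-1)h$. For $n=3$ these are the Milne models, compact quotients in space of the interior of a Minkowski light cone.

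Eardley, Isenberg, Marsden and Moncrief \cite{EIMM} proved that there are no other spatially compact vacuum spacetimes with a homothetic, non-Killing vector field, \emph{if} there is a Cauchy hypersurface of constant mean curvature (CMC). They also treated matter obeying suitable energy conditions. The role of the cones in the CMC Einstein flow, in all dimensions, is studied in \cite{An,FM,AM}. However, the CMC hypothesis is a real restriction. Bartnik \cite{Ba} found spatially compact spacetimes that satisfy the timelike convergence condition and have no CMC Cauchy hypersurface, and Chru\'sciel, Isenberg and Pollack \cite{CIP} found vacuum ones. The known existence theorems need further hypotheses on causality, or on completeness and curvature \cite{GL}.

To our knowledge, it has remained open whether the theorem of \cite{EIMM} holds without the CMC hypothesis. The rigidity results of Galloway and Vega \cite{GV2} and of Costa e Silva, Flores and Herrera \cite{CFH} avoid it, but assume a timelike conformal Killing field and timelike geodesic completeness. The recent resolution of Bartnik's splitting conjecture by McCann and Ohanyan \cite{MO} also concerns timelike complete spacetimes. As we shall see, a spatially compact self-similar spacetime is never timelike complete.

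We settle the problem in two steps, the first an analogue of the properness theorem that Costa e Silva and Flores \cite{CF} proved for flows with causal orbits, building on \cite{Ha,HL,JS}. As in \cite{CF}, we first use causality alone to show that the action is proper. Only then do we use the local geometry to split the metric. In \cite{CF} the orbits are assumed causal, and causal order is monotone along them. The orbits of a homothety may well be spacelike. Our proof rests on the fact that the inverse of an expanding homothety contracts the distance between Cauchy hypersurfaces.

Our first main result is Theorem \ref{proper}. It says that a strict homothety of a spatially compact spacetime acts freely, properly and cocompactly. No field equation or energy condition is needed. For homothetic flows this gives a global standard form of the metric (Corollary \ref{standard}). A dichotomy for general conformal transformations was obtained by Garc\'ia-Heveling and Zeghib \cite{GZ} when there are no observer horizons; we make no assumption on horizons.

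Our second main result is Theorem \ref{rigid}: \emph{a spatially compact self-similar spacetime that satisfies the timelike convergence condition is a Lorentzian cone, up to time reversal}. A single strict homothety suffices. The third is Theorem \ref{vacuum}, which gives the vacuum theorem of \cite{EIMM} without the CMC hypothesis. It covers incomplete vector fields, all conformal symmetries, and pairs of Cauchy hypersurfaces whose data differ only by scale. The last case is an analogue for the Einstein equation of the no-breather theorems for the Ricci flow \cite{Pe}.

Several tools come from earlier work. Distances between achronal hypersurfaces appear in \cite{BaE}, and more recently in \cite{Ta}. Limits of distance functions from Cauchy hypersurfaces are used in \cite{GV1,Mi1}. The cosmological time and its maximizing geodesics were studied in \cite{AGH}, and for the volume comparison see \cite{TG} and also \cite{Mi2}. Section \ref{s5} follows the Riemannian principle that a volume cone is a metric cone \cite{CC}.

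Section \ref{s2} collects what we need about Lorentzian distance, and Section \ref{s3} proves properness. Section \ref{s4} recalls the CMC argument, to show what has to be replaced. Section \ref{s5} proves the metric splitting, and Section \ref{s6} applies it to the Einstein equation.

\section{Generalities on Lorentzian distance: preliminaries \& notation}\label{s2}

Spacetimes are smooth, connected and time-oriented, of signature $(-,+,\dots,+)$ and dimension $n+1\geq3$. \emph{Throughout, $(M,g)$ is spatially compact}, and Cauchy hypersurfaces are smooth and spacelike. The \emph{timelike convergence condition} (TCC) means that $\Ric(v,v)\geq0$ for all timelike $v$.

We write $d$ for the Lorentzian distance, and $d(A,B)=\sup\{d(p,q):p\in A,\ q\in B\}$. For a spacelike hypersurface with future unit normal $\nu$ we put $K=g(\nabla\nu,\cdot)$ and $H=\tr K$. A homothety of ratio $\lambda$ multiplies lengths by $\lambda$ and $k$-dimensional volumes by $\lambda^k$. It preserves the connection and the Ricci tensor, and it maps Cauchy hypersurfaces to Cauchy hypersurfaces.

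We use the following standard facts; see \cite{BEE,ON}, together with \cite{BS} for (P2) and \cite{TG} for (P4).

\begin{itemize}
\item[(P1)] The function $d$ is finite and continuous, and causally related points are joined by a maximizing geodesic. The set $J^+(A)\cap J^-(B)$ is compact if $A$ and $B$ are. No future or past inextendible causal curve stays in a compact set.

\item[(P2)] There is a splitting $M=\R\times\Sigma$, $g=-\alpha^2dT^2+h_T$, in which every level set $\Sigma^T$ of $T$ is a Cauchy hypersurface.

\item[(P3)] If a timelike geodesic from $p$ to $q$ is still maximizing beyond $q$, then $d$ is smooth near $(p,q)$. If $\gamma$ is a unit speed maximizing geodesic issuing from $p$, then at its interior points the operator $A=-\Hess d(p,\cdot)$ on $\dot\gamma^\perp$ satisfies
\begin{equation}\label{riccati}
A'+A^2+\mathcal R=0,\qquad \mathcal R=R(\cdot,\dot\gamma)\dot\gamma,\qquad \tr\mathcal R=\Ric(\dot\gamma,\dot\gamma).
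\end{equation}

\item[(P4)] Let $\Sigma$ be a Cauchy hypersurface, and put $\gamma_x(t)=\exp(t\nu_x)$ for $x\in\Sigma$. Every $p\in I^+(\Sigma)$ equals $\gamma_x(t)$ for some $x$, with $t=d(\Sigma,p)$. If the TCC holds and $d(\Sigma,\gamma_x(t))=t$, then the Jacobian of $(x,t)\mapsto\gamma_x(t)$ at that point is at most $(1+H_0t/n)^n$, where $H_0=\max_\Sigma|H|$.
\end{itemize}

\begin{definition}
The \emph{signed distance} from a Cauchy hypersurface $\Sigma$ is
\[
\delta_\Sigma(p)=d(\Sigma,p)-d(p,\Sigma).
\]
\end{definition}

This function is continuous, positive on $I^+(\Sigma)$ and negative on $I^-(\Sigma)$.

\begin{lemma}\label{signed}
Let $\Sigma$ and $\Sigma'$ be Cauchy hypersurfaces.
\begin{itemize}
\item[i)] If $p\leq q$, then $\delta_\Sigma(q)\geq\delta_\Sigma(p)+d(p,q)$.
\item[ii)] On all of $M$ we have $\delta_\Sigma-\delta_{\Sigma'}\leq d(\Sigma,\Sigma')<\infty$.
\end{itemize}
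\end{lemma}

\begin{proof}
(i) If $p\in J^+(\Sigma)$ or $q\in J^-(\Sigma)$, this is the reverse triangle inequality. Otherwise a maximizing geodesic from $p$ to $q$ crosses $\Sigma$, so $d(p,q)\leq d(p,\Sigma)+d(\Sigma,q)$.

(ii) If $p\in J^+(\Sigma)$, choose $x\in\Sigma\cap J^-(p)$ with $d(x,p)=\delta_\Sigma(p)$. By (i),
\[
\delta_{\Sigma'}(p)\geq\delta_{\Sigma'}(x)+d(x,p)\geq-d(\Sigma,\Sigma')+\delta_\Sigma(p).
\]
The case $p\in J^-(\Sigma')$ is time dual. In the remaining case $\delta_\Sigma(p)<0<\delta_{\Sigma'}(p)$. Finiteness follows from compactness.
\end{proof}

The next lemma expresses the fact that an achronal hypersurface cannot fold over itself.

\begin{lemma}\label{area}
Fix a splitting as in {\rm(P2)}. There is a constant $C_0$ such that every achronal, smoothly embedded null hypersurface $P\subset M$, closed or not, satisfies
\[
\int_0^1\Area(P\cap\Sigma^T)\,dT\leq C_0 ,
\]
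where $\Area$ is the $(n-1)$-dimensional volume induced by $g$.
\end{lemma}

\begin{proof}
The lines $\R\times\{x\}$ are timelike, so they are transverse to $P$ and meet it at most once. Hence $P\cap\{0<T<1\}$ is the graph of a smooth function $u$ on an open set $V\subset\Sigma$. Since $P$ is null, $|du|_{h_u}=1/\alpha$.

For $0\leq T\leq1$ the metrics $h_T$ are uniformly equivalent to $h_0$, and $\alpha$ is bounded away from zero. So the coarea formula on $(\Sigma,h_0)$ gives
\[
\int_0^1\Area(P\cap\Sigma^T)\,dT\leq C_1\int_V|du|_{h_0}\,d\mathrm{vol}_{h_0}\leq C_2\Vol(\Sigma,h_0),
\]
with constants that do not depend on $P$.
\end{proof}

\section{Self-Similar Splittings I: Causality and Properness}\label{s3}

No curvature condition is imposed in this section. We begin by extending a notion from \cite{CF}, itself adapted from \cite{HL}, to actions with arbitrary orbits.

\begin{definition}
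Given an action of $\Z$ or $\R$ on $M$, a pair $(p,q)$ is \emph{weakly ancestral} if the orbit of $p$ is contained in $\overline{I^-(q)}$.
\end{definition}

In \cite{CF} the absence of such pairs is the hypothesis that yields properness. Here both properties will follow from the existence of one function. Fix a Cauchy hypersurface $\Sigma$ and write $\delta=\delta_\Sigma$.

\begin{proposition}\label{time}
Let $\varphi$ be a homothety of ratio $\lambda>1$ that preserves the time orientation. Put
\[
\Sigma_k=\varphi^{-k}(\Sigma),\qquad \delta_k=\delta_{\Sigma_k}=\lambda^{-k}\,\delta\circ\varphi^k .
\]
As $k\to+\infty$, the functions $\delta_k$ converge uniformly on $M$ to a continuous function $\tau$, and
\begin{equation}\label{tau}
\tau\circ\varphi=\lambda\tau,\qquad \tau(q)\geq\tau(p)+d(p,q)\quad\text{whenever }p\leq q.
\end{equation}
\end{proposition}

\begin{proof}
By Lemma \ref{signed}(ii), $|\delta_1-\delta_0|$ is bounded on $M$ by some constant $C$. Hence
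\[
|\delta_{k+1}-\delta_k|=\lambda^{-k}\,|\delta_1-\delta_0|\circ\varphi^k\leq C\lambda^{-k},
\]
and the sequence converges uniformly. Now pass to the limit in $\delta_k\circ\varphi=\lambda\delta_{k+1}$ and in Lemma \ref{signed}(i).
\end{proof}

By \eqref{tau}, $\tau$ increases strictly along timelike curves, and $\varphi$ acts properly on $\{\tau\neq0\}$. So everything depends on the zero set of $\tau$. The following is the main step of this section.

\begin{proposition}\label{nozero}
The function $\tau$ has no zeros.
\end{proposition}

\begin{proof}
Suppose that $Z=\{\tau=0\}$ contains a point $z$. The set $Z$ is achronal, so it has empty interior. Choose a causally convex open neighborhood $O$ of $z$ inside a convex normal neighborhood. The future light cone in $O$ of a point $p\in O$, with its vertex removed, is a smooth null hypersurface. It lies in $\partial I^+(p)$, so it is achronal in $M$.

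\emph{Step 1: some null geodesic segment in $O$ runs from $\{\tau<0\}$ to $\{\tau>0\}$.} Take $p\ll z\ll q$ in $O$, so that $\tau(p)<0<\tau(q)$. Follow a future null geodesic from $p$ to the first point $y$ at which it leaves $I^-(q)$. Then $y\in O\setminus\{p,q\}$, and $y$ is joined to $q$ by a null geodesic in $O$.

Choose $y'\notin Z$ close to $y$. Perturbing the two geodesics, we get null segments in $O$ from a point $p'$ to $y'$ and from $y'$ to a point $q'$, with $\tau(p')<0<\tau(q')$. One of these two segments is as required.

\emph{Step 2: a null hypersurface with large cross sections.} Write this segment as $s\mapsto\exp_{p_0}(sv_0)$, $0\leq s\leq1$. In the null cone of $T_{p_0}M$, take a small closed $(n-1)$-disc $D$ centered at $v_0$ and transverse to the radial direction. For small $D$ and suitable $\epsilon,\eta>0$, the map
\[
F:D\times[\epsilon,1]\to O,\qquad F(v,s)=\exp_{p_0}(sv),
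\]
is an embedding with $\tau\circ F\leq-\eta$ on $D\times\{\epsilon\}$ and $\tau\circ F\geq\eta$ on $D\times\{1\}$. Let $P$ be the image of the interior of $D\times[\epsilon,1]$. It is an achronal null hypersurface.

The kernel of $F^*g$ is spanned by $\partial_s$, and $F^*g$ restricts to a Riemannian metric $m_s$ on each $D\times\{s\}$. So the metric induced on a cross section $s=s(v)$ is $m_{s(v)}$ at the point $v$. By compactness, there is $a>0$ such that every cross section of $P$ has area at least $a$.

\emph{Step 3: the contradiction.} Fix a splitting as in (P2), and let $L$ be the maximum of $|\tau|$ on $\{0\leq T\leq1\}$. Take $k$ with $\lambda^k\eta>L$. Each generator of $\varphi^k(P)$ starts where $\tau<-L$ and ends where $\tau>L$. Since $\tau$ is nondecreasing along causal curves, the generator starts in $I^-(\Sigma^T)$ and ends in $I^+(\Sigma^T)$, for every $T\in[0,1]$. It therefore crosses $\Sigma^T$ exactly once, and transversally.

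Thus $\varphi^k(P)\cap\Sigma^T$ is the image under $\varphi^k$ of a cross section of $P$, and its area is at least $\lambda^{k(n-1)}a$. But $\varphi^k(P)$ is achronal, so Lemma \ref{area} gives $\lambda^{k(n-1)}a\leq C_0$ for all large $k$. This is impossible, because $n\geq2$.
\end{proof}

Recall from \cite{AGH} that the \emph{cosmological time} of a point $p$ is $\sup_q d(q,p)\in(0,\infty]$.

\begin{theorem}\label{proper}
Let $(M,g)$ be a spatially compact spacetime of dimension at least three, with a homothety $\varphi$ of ratio $\lambda>1$. After reversing the time orientation if necessary, the following hold.
\begin{itemize}
\item[i)] The cosmological time is finite, and it is a continuous proper map of $M$ onto $(0,\infty)$. It coincides with the function $\tau$ of Proposition \ref{time}.
\item[ii)] Every homothety $\psi$ preserves the time orientation, and $\tau\circ\psi=\mu\tau$, where $\mu$ is the ratio of $\psi$.
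\item[iii)] The $\Z$-action generated by $\varphi$ is free, proper and cocompact, and it has no weakly ancestral pairs.
\end{itemize}
\end{theorem}

\begin{proof}
Assume first that $\varphi$ preserves the time orientation. Reversing that orientation changes the sign of $\tau$. So by Proposition \ref{nozero} and connectedness we may assume that $\tau>0$, and then $\tau(M)=(0,\infty)$ by \eqref{tau}.

(i) Let $0<a<b$. For large $k$ we have $\tau<a$ on $\varphi^{-k}(\Sigma)$ and $\tau>b$ on $\varphi^k(\Sigma)$. By monotonicity,
\[
\{a\leq\tau\leq b\}\subset J^+(\varphi^{-k}(\Sigma))\cap J^-(\varphi^k(\Sigma)),
\]
so $\tau$ is proper. By \eqref{tau}, $d(q,p)<\tau(p)$ for all $q$. On the other hand, $d(\Sigma_k,p)=\delta_k(p)\to\tau(p)$. Hence $\tau$ is the cosmological time.

(ii) Suppose that $\psi$ reverses the time orientation. Then
\[
d(x,y)=\mu^{-1}d(\psi(y),\psi(x))\leq\mu^{-1}\tau(\psi(x))
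\]
for all $x,y$, so $d(\Sigma,\cdot)$ is bounded. This contradicts $\delta(\varphi^k(p))=\lambda^k\delta_k(p)\to\infty$. Thus $\psi$ preserves the time orientation, and it multiplies the cosmological time by $\mu$.

(iii) Freeness and properness follow from $\tau\circ\varphi^k=\lambda^k\tau$. Every orbit meets the compact set $\{1\leq\tau\leq\lambda\}$. Finally, $\tau$ is unbounded on every orbit, while $\tau\leq\tau(q)$ on $\overline{I^-(q)}$.

For a general $\varphi$, apply the above to $\varphi^2$. By (ii), $\varphi$ itself preserves the time orientation, so the assumption made at the start always holds.
\end{proof}

In particular, every timelike geodesic is past incomplete. For flows, properness gives a standard form analogous to those of \cite{JS,CF}.

\begin{corollary}\label{standard}
Let $X$ be a complete vector field on $M$ with $L_Xg=2g$. Then its flow is free and proper, and there is a diffeomorphism $M\cong\R\times S$, with $S$ closed, under which $X=\partial_s$ and
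\begin{equation}\label{std}
g=e^{2s}\big({-N^2ds^2}+h(dx+\beta\,ds,\;dx+\beta\,ds)\big).
\end{equation}
Here $N$ is a positive function, $\beta$ a vector field and $h$ a Riemannian metric on $S$. Conversely, every metric \eqref{std} with $S$ closed and connected is spatially compact.
\end{corollary}

\begin{proof}
Let $\rho_s$ be the flow, and choose the time orientation as in Theorem \ref{proper}. Then $\tau\circ\rho_s=e^s\tau$, so the flow is free and proper. Let $T$ be as in (P2). On the past of each level set of $T$ the function $\tau$ is bounded above, and on its future $\tau$ is bounded away from zero. Hence $T\circ\rho_s\to\pm\infty$ locally uniformly as $s\to\pm\infty$.

Choose a smooth nondecreasing function $\chi$ that equals $0$ on $(-\infty,0]$ and $1$ on $[1,\infty)$, and put
\[
f(p)=\int_\R\big(\chi(T(\rho_s(p)))-\chi(s)\big)\,ds .
\]
This function is smooth, and $f\circ\rho_r=f+r$. Its differential $\int\chi'(T\circ\rho_s)\,\rho_s^*dT\,ds$ is positive on future causal vectors. So $S=\{f=0\}$ is a spacelike hypersurface that meets each orbit once, transversally. It is compact, being the image of $\{\tau=1\}$ under $p\mapsto\rho_{-f(p)}(p)$. The diffeomorphism $(s,x)\mapsto\rho_s(x)$ puts $g$ in the form \eqref{std}.

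Conversely, along a causal curve of \eqref{std} the coordinate $s$ is strictly monotone and $|dx/ds|_h\leq\max(N+|\beta|_h)$. So the level sets of $s$ are Cauchy hypersurfaces.
\end{proof}

\section{Rigidity in Constant Mean Curvature Gauge: the Eardley--Isenberg--Marsden--Moncrief Theorem}\label{s4}

Before turning to curvature we recall the classical result and its mechanism. The theorem is not used in our proofs.

\begin{theorem}[\cite{EIMM}; see also \cite{AM}]
Let $(M,g)$ be a spatially compact Ricci-flat spacetime with a vector field $X$ such that $L_Xg=2g$. If $M$ has a CMC Cauchy hypersurface, then it is isometric to an open subset of a cone \eqref{cone}.
\end{theorem}

Write $X=N\nu+\beta$ along a Cauchy hypersurface $\Sigma$, with $\beta$ tangent to $\Sigma$. The flow of $X$ multiplies the area element by $e^{ns}$ and the mean curvature by $e^{-s}$. The first variation formulas therefore read
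\begin{equation}\label{lapse}
\dv_\Sigma\beta+NH=n,\qquad \Delta N-N\big(|K|^2+\Ric(\nu,\nu)\big)+\beta(H)=-H .
\end{equation}
Suppose that $H$ is constant and that the TCC holds. The first equation gives $H\neq0$, say $H>0$. At a minimum of $N$, the second equation gives $N>0$. Integrating both equations, one finds
\[
\int_\Sigma N\big(|K^\circ|^2+\Ric(\nu,\nu)\big)=0,
\]
where $K^\circ$ is the trace-free part of $K$. So $\Sigma$ is totally umbilic, and the cone structure follows.

\begin{remark}
The CMC hypothesis is thus used for two purposes.
\begin{itemize}
\item[1)] It makes the orbits \emph{transverse} to a Cauchy hypersurface.
\item[2)] It gives an \emph{integral identity} whose integrand has a sign.
\end{itemize}
Section \ref{s3} achieves the first by causality alone. For the second we shall use the level sets of $\tau$, whose smoothness has to be proved.
\end{remark}

\section{Self-Similar Splittings II: Timelike Convergence and Lorentzian Cones}\label{s5}

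In this section $(M,g)$ satisfies the TCC and has a homothety $\varphi$ of ratio $\lambda>1$. We keep the notation of Section \ref{s3}, with the time orientation chosen so that $\tau>0$.

\begin{definition}
Let $f$ be $\tau$ or one of the functions $\delta_k$. An \emph{$f$-ray} is a future-directed unit speed timelike geodesic $\gamma:(0,\infty)\to M$ with $f(\gamma(t))=t$ for all $t$.
\end{definition}

By \eqref{tau} and Lemma \ref{signed}(i), rays are maximizing. If $\gamma$ is a $\delta$-ray, then $t\mapsto\varphi^{-k}(\gamma(\lambda^kt))$ is a $\delta_k$-ray.

\begin{lemma}\label{limit}
Let $\gamma_i$ be $f_i$-rays, where either $f_i=\tau$ for all $i$, or $f_i=\delta_{k_i}$ with $k_i\to\infty$. Then a subsequence converges, together with its derivatives and locally uniformly, to a $\tau$-ray.
\end{lemma}

\begin{proof}
We have $f_i\to\tau$ uniformly. So for large $i$ the segments $\gamma_i([1,2])$ lie in the compact set $Q=\{1/2\leq\tau\leq3\}$.

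Suppose that $|\dot\gamma_i(1)|\to\infty$ along a subsequence, for some auxiliary Riemannian norm. After normalization these vectors subconverge to a nonzero causal vector $w$. Every compact piece of the future inextendible geodesic with initial velocity $w$ is then a limit of pieces of $\gamma_i([1,2])$. That geodesic stays in $Q$, which contradicts (P1).

Hence a subsequence of $\dot\gamma_i(1)$ converges to a unit timelike vector $v$. Let $\gamma$ be the maximal geodesic with $\dot\gamma(1)=v$. By continuous dependence, $\tau(\gamma(t))=t$ for every $t>0$ in its domain. Since $\tau$ is proper, (P1) shows that this domain contains $(0,\infty)$.
\end{proof}

In a general spacetime the maximizing geodesics that issue from the initial singularity have cut points. Self-similarity and the TCC together exclude them.

\begin{proposition}\label{rays}
Every point of $M$ lies on a $\tau$-ray.
\end{proposition}

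\begin{proof}
For $x\in\Sigma$, let $c(x)\in[0,\infty]$ be the supremum of those $t\geq0$ for which $\gamma_x$ is defined on $[0,t]$ and $\delta(\gamma_x(t))=t$. This is a Borel function, and $\gamma_x$ is a $\delta$-ray when $c(x)=\infty$.

Let $E_b$ be the set of points of $\{0<\delta<b\}$ that lie on no $\delta$-ray. By (P4) and the area formula, its outer volume satisfies
\[
\frac{\Vol(E_b)}{b^{n+1}}\leq\int_{\{c<\infty\}}\frac1{b^{n+1}}\int_0^{\min(c(x),b)}\Big(1+\frac{H_0t}{n}\Big)^ndt\;d\mathrm{vol}_\Sigma(x).
\]
For $b\geq1$ the integrand on the right is uniformly bounded, and it tends to zero pointwise as $b\to\infty$. Therefore
\begin{equation}\label{small}
\Vol(E_b)=o(b^{n+1}).
\end{equation}

Let $B\subset M$ be a nonempty, relatively compact open set, and fix $b>\sup_B\tau$. Since $\delta\circ\varphi^k=\lambda^k\delta_k$, for large $k$ we have
\[
\varphi^k(B)\subset\{0<\delta<\lambda^kb\},\qquad \Vol(\varphi^k(B))=\lambda^{k(n+1)}\Vol(B).
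\]
By \eqref{small}, $\varphi^k(B)$ meets a $\delta$-ray for all large $k$. Equivalently, $B$ meets a $\delta_k$-ray.

Given $p\in M$, let $B$ shrink to $p$. We obtain $k_i\to\infty$ and $\delta_{k_i}$-rays $\gamma_i$ with $\gamma_i(t_i)\to p$. Here $t_i=\delta_{k_i}(\gamma_i(t_i))\to\tau(p)$. The limit given by Lemma \ref{limit} is a $\tau$-ray through $p$.
\end{proof}

\begin{lemma}\label{regular}
The function $\tau$ is locally of class $C^{1,1}$. The field $U=-\nabla\tau$ is a future unit timelike vector field, and its integral curves are the $\tau$-rays.
\end{lemma}

\begin{proof}
Let $p=\gamma(t)$, where $\gamma$ is a $\tau$-ray. By \eqref{tau}, near $p$ we have
\begin{equation}\label{support}
\tfrac t2+d\big(\gamma(\tfrac t2),\cdot\,\big)\ \leq\ \tau\ \leq\ 2t-d\big(\,\cdot\,,\gamma(2t)\big),
\end{equation}
with equality at $p$. By (P3) both outer functions are smooth near $p$, and both have gradient $-\dot\gamma(t)$ there. So $\tau$ is differentiable at $p$, and $U(p)=\dot\gamma(t)$.

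Now let $p$ range over a compact set. By Lemma \ref{limit}, the pairs $(\gamma(t/2),p)$ and $(p,\gamma(2t))$ range over a compact subset of the open set where $d$ is smooth. In local coordinates, the two support functions in \eqref{support} therefore have uniformly bounded second derivatives on balls of uniform radius. Thus $\tau$ is locally both semiconvex and semiconcave, with linear modulus. Such a function is locally $C^{1,1}$ \cite[Cor.~3.3.8]{CS}.
\end{proof}

By Rademacher's theorem, $U$ is differentiable almost everywhere. At such a point $\nabla U=-\Hess\tau$ is symmetric and annihilates $U$. We regard it as an endomorphism of $U^\perp$.

\begin{lemma}\label{comparison}
At every point where $U$ is differentiable, $\dv U\leq n/\tau$. If equality holds at that point, then $\nabla U=\tau^{-1}\mathrm{Id}$ on $U^\perp$.
\end{lemma}

\begin{proof}
Let the point be $p=\gamma(t_0)$, where $\gamma$ is a $\tau$-ray, and use a parallel orthonormal frame of $\dot\gamma^\perp$. Let $B(t)$ be the solution of \eqref{riccati} with $B(t_0)=\nabla U(p)$.

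We claim that $B$ exists on all of $(0,t_0]$. For $0<s<t_0$ let $A_s(t)=-\Hess d(\gamma(s),\cdot)$ at $\gamma(t)$. By (P3), this solves \eqref{riccati} for $t>s$. The function $s+d(\gamma(s),\cdot)$ touches $\tau$ from below at $p$, so $B(t_0)\leq A_s(t_0)$. The difference $D=A_s-B$ satisfies the linear equation
\[
D'=-(GD+DG),\qquad G=\tfrac12(A_s+B).
\]
Hence $D(t)=\Phi(t)D(t_0)\Phi(t)^{\top}$, where $\Phi'=-G\Phi$ and $\Phi(t_0)=\mathrm{Id}$, and so $D\geq0$. Also $B'\leq-\mathcal R$. As long as $B$ exists in $(s,t_0]$, we thus have
\[
B(t_0)+\int_t^{t_0}\mathcal R\ \leq\ B(t)\ \leq\ A_s(t).
\]
So $B$ does not blow up in $(s,t_0]$. Letting $s\to0$ proves the claim.

Put $\theta=\tr B$ and $\omega=|B^\circ|^2+\Ric(\dot\gamma,\dot\gamma)\geq0$, where $B^\circ$ is the trace-free part of $B$. Then $\theta'=-\theta^2/n-\omega$. If $\theta(t_0)\leq0$, there is nothing to prove. Otherwise $\theta>0$ on $(0,t_0]$, and $(n/\theta)'=1+n\omega/\theta^2$. Integrating, we get
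\[
\frac{n}{\theta(t_0)}\ \geq\ t_0+\int_0^{t_0}\frac{n\,\omega}{\theta^2}\,dt .
\]
Therefore $\dv U(p)=\theta(t_0)\leq n/t_0$. Equality forces $\omega\equiv0$, and in particular $B^\circ(t_0)=0$.
\end{proof}

\begin{theorem}\label{rigid}
Let $(M,g)$ be a spatially compact spacetime of dimension $n+1\geq3$ that satisfies the timelike convergence condition and admits a strict homothety. Then, up to time reversal, $(M,g)$ is isometric to
\[
\big((0,\infty)\times S,\ -dt^2+t^2h\big),
\]
where $(S,h)$ is a closed Riemannian manifold with $\Ric_h\geq-(n-1)h$. Its homotheties are the maps $(t,x)\mapsto(\mu t,f(x))$, with $\mu>0$ and $f$ an isometry of $h$. Conversely, every such cone satisfies the hypotheses.
\end{theorem}

\begin{proof}
Replacing the homothety by its inverse if necessary, we are in the setting of this section. Consider the locally Lipschitz vector field $W=\tau^{-n}U$. Since $U(\tau)=1$, Lemma \ref{comparison} gives
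\begin{equation}\label{divW}
\dv W=\tau^{-n}\Big(\dv U-\frac n\tau\Big)\leq0\quad\text{almost everywhere.}
\end{equation}
Choose a smooth function $\chi\geq0$ with compact support in $(0,\infty)$ such that $\sum_{k\in\Z}\chi(\lambda^kt)=1$ for all $t>0$. Differentiation gives $\sum_k\lambda^k\chi'(\lambda^kt)=0$.

By Theorem \ref{proper}, the field $\chi(\tau)W$ has compact support, and $M$ is the disjoint union of the sets $\varphi^k(\Omega)$, where $\Omega=\{1\leq\tau<\lambda\}$. The divergence theorem and a change of variables give
\begin{align*}
\int_M\chi(\tau)\dv W&=-\int_M\chi'(\tau)\,\tau^{-n}
=-\sum_{k\in\Z}\int_\Omega\chi'(\lambda^k\tau)\,(\lambda^k\tau)^{-n}\,\lambda^{k(n+1)}\\
&=-\int_\Omega\tau^{-n}\sum_{k\in\Z}\lambda^k\chi'(\lambda^k\tau)=0 .
\end{align*}
So equality holds in \eqref{divW} almost everywhere on $\{\chi(\tau)>0\}$. The equation $\dv U=n/\tau$ is invariant under $\varphi$, and the translates of this set cover $M$. Hence it holds almost everywhere on $M$.

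Put $Y=\tau U$. The equality case of Lemma \ref{comparison}, together with $\nabla_UU=0$, gives
\begin{equation}\label{euler}
\nabla Y=\mathrm{Id}\quad\text{almost everywhere.}
\end{equation}
In coordinates this reads $\partial_iY^j=\delta_i^j-\Gamma^j_{ik}Y^k$. The field $Y$ is locally Lipschitz and the right side is continuous, so $Y$ is $C^1$. By induction $Y$ is smooth, and so is $\tau=\sqrt{-g(Y,Y)}$.

The flow of $Y$ sends $\gamma(t)$ to $\gamma(e^st)$ on each $\tau$-ray, so it is complete. By \eqref{euler}, $L_Yg=2g$. The compact spacelike hypersurface $S=\{\tau=1\}$ is orthogonal to $Y$ and meets each orbit once. Let $h$ be its induced metric. The map that sends $(t,x)$ to the point at parameter $t$ on the $\tau$-ray through $x\in S$ is then an isometry from the cone over $(S,h)$ onto $(M,g)$.

The Ricci tensor of a cone is given by
\begin{equation}\label{ricci}
\Ric(\partial_t,\cdot)=0,\qquad \Ric|_{TS}=\Ric_h+(n-1)h .
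\end{equation}
So the TCC is equivalent to $\Ric_h\geq-(n-1)h$. By Theorem \ref{proper}(ii), a homothety of ratio $\mu$ multiplies $t=\tau$ by $\mu$. It therefore permutes the $\tau$-rays, and has the stated form. The converse follows from \eqref{ricci} and Corollary \ref{standard}.
\end{proof}

\begin{remark}
It is enough to assume that $\Ric(v,v)\geq-\kappa$ for all unit timelike $v$ and some constant $\kappa$. Indeed, applying $\varphi^k$ improves the bound to $-\lambda^{2k}\kappa$, and we may let $k\to-\infty$.
\end{remark}

When the orbits are causal, as in \cite{CF}, the generator need not be complete.

\begin{corollary}\label{causal}
Let $(M,g)$ be spatially compact and satisfy the TCC. If $X$ is a nowhere vanishing causal vector field with $L_Xg=2g$, then $(M,g)$ is isometric to an open subset of a Lorentzian cone.
\end{corollary}

\begin{proof}
Every maximal integral curve of $X$ meets a given Cauchy hypersurface $\Sigma$ once, transversally. So the local flow identifies $M$ with an open subset of $\R\times\Sigma$ on which $g$ has the form \eqref{std}. That formula defines a spatially compact self-similar metric on all of $\R\times\Sigma$. It satisfies the TCC along $\{0\}\times\Sigma$, hence everywhere by scaling. Now apply Theorem \ref{rigid}.
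\end{proof}

The TCC cannot be replaced by the dominant energy condition.

\begin{example}
In \eqref{std} take the unit round sphere $(S,h)$, with $\beta=0$ and $N=1+\epsilon u$, where $u$ is a linear coordinate function on the sphere. For $\epsilon=0$ the Einstein tensor is that of a perfect fluid with density $n(n-1)e^{-2s}$ and pressure $-(n-1)(n-2)e^{-2s}$. It satisfies the dominant energy condition strictly. By compactness and scaling, this persists for small $\epsilon>0$.

On $\{s=0\}$ we have $K=h/N$, so \eqref{lapse} gives $N\Ric(\nu,\nu)=\Delta N$. Consider the maximum point of $u$. There $\Ric(\nu,\nu)<0$, and $\Ric(\nu,\cdot)$ vanishes on $TS$ by the Codazzi equation. Moreover, $\Ric|_{TS}$ is close to $2(n-1)h$. So $\Ric$ is nondegenerate at that point, and by \eqref{ricci} the metric is not a cone.
\end{example}

\section{Rigidity of Vacuum Spacetimes with a Conformal Symmetry}\label{s6}

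For solutions of the Einstein equation, well-posedness turns a local self-similarity into a global one. We use the theorem of Choquet-Bruhat and Geroch \cite{CBG,Ri} in the following form. A globally hyperbolic Ricci-flat spacetime embeds in a maximal one $(\hat M,\hat g)$, which is the maximal development of the data on each of its Cauchy hypersurfaces. Any two maximal developments of the same data are related by an isometry that is compatible with the embeddings of the data.

\begin{theorem}\label{vacuum}
Let $(M,g)$ be a spatially compact Ricci-flat spacetime of dimension $n+1\geq3$. Assume one of the following.
\begin{itemize}
\item[i)] There are Cauchy hypersurfaces with data $(\Sigma,h_\Sigma,K)$ and $(\Sigma',h_{\Sigma'},K')$, and a diffeomorphism $f:\Sigma\to\Sigma'$, such that $f^*h_{\Sigma'}=\lambda^2h_\Sigma$ and $f^*K'=\lambda K$ for a positive constant $\lambda\neq1$.
\item[ii)] There is a conformal Killing vector field $X$ on $M$, complete or not, that is not Killing.
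\item[iii)] There is a conformal diffeomorphism of $M$ that is not an isometry.
\end{itemize}
Then, up to time reversal, $(\hat M,\hat g)$ is the Lorentzian cone over a closed manifold $(S,h)$ with $\Ric_h=-(n-1)h$. In case {\rm(ii)}, $X$ is a constant multiple of $t\partial_t$. If $n\leq3$, then $h$ is hyperbolic and $g$ is flat.
\end{theorem}

\begin{proof}
(i) The spacetime $(\hat M,\lambda^2\hat g)$, with the inclusion of $\Sigma$, is a maximal development of the data $(\lambda^2h_\Sigma,\lambda K)$. So is $(\hat M,\hat g)$, with the embedding $f$. Hence $f$ extends to a homothety of $\hat M$ of ratio $\lambda$. Theorem \ref{rigid} and \eqref{ricci} give the conclusion.

(ii) Write $L_Xg=2\sigma g$, and fix a Cauchy hypersurface $\Sigma=\Sigma^0$ as in (P2). We first show that $\sigma$ is constant. We have
\[
0=L_X\Ric=-(n-1)\Hess\sigma-(\Box\sigma)g .
\]
Taking the trace gives $\Box\sigma=0$, so $\Hess\sigma=0$ and $V=\nabla\sigma$ is parallel.

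Suppose that $V\neq0$. At a maximum of $\sigma|_\Sigma$ the vector $V$ is normal to $\Sigma$, so $g(V,V)=-a$ for a constant $a>0$. We use the identity
\[
(L_X\nabla)(v,w)=d\sigma(v)w+d\sigma(w)v-g(v,w)V .
\]
The Lie derivative of the equation $\Hess\sigma=0$ then gives $\Hess(X\sigma)=2\,d\sigma\otimes d\sigma+ag$. So $F=X\sigma-\sigma^2/2$ satisfies
\[
\Hess F=ag+d\sigma\otimes d\sigma,\qquad \Hess F(V,\cdot)=0 .
\]
Thus $V(F)$ is constant, and after adding a multiple of $\sigma$ to $F$ we may assume that $V(F)=0$. At a maximum of $F|_\Sigma$ we then have $dF=0$, so $\Hess F\leq0$ on $T\Sigma$. But $ag+d\sigma\otimes d\sigma$ is positive definite on $T\Sigma$. This contradiction shows that $\sigma$ is constant. We normalize $X$ so that $\sigma=1$.

For small $|s|$ the local flow $\rho_s$ of $X$ is defined near $\Sigma$, and $\rho_s(\Sigma)$ is the graph of a $C^1$-small function $u$. The function $T-u$ increases strictly along future causal curves in $\{|T|\leq1\}$. So $\rho_s(\Sigma)$ is a Cauchy hypersurface, and $\rho_s|_\Sigma$ satisfies (i) with $\lambda=e^s$ when $s\neq0$. Hence $\hat M$ is a cone as claimed, and $\rho_s|_\Sigma$ is the restriction of a homothety $(t,x)\mapsto(e^st,f_s(x))$.

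By Bochner's theorem the isometry group of $(S,h)$ is finite. Since $\Sigma$ projects onto $S$, the isometry $f_s$ depends continuously on $s$, and so $f_s=\mathrm{id}$. Thus the Killing field $X-t\partial_t$ vanishes along the hypersurface $\Sigma$. Its covariant derivative there is skew and of rank at most one, hence zero. Therefore $X=t\partial_t$ on $M$.

(iii) Let the diffeomorphism pull $g$ back to $w^{-2}g$, with $w>0$. If $w$ is constant, apply Theorem \ref{rigid}; the resulting vacuum cone has a strict homothetic field, so (ii) holds. Suppose that $w$ is not constant. Since both metrics are Ricci-flat, the conformal change formula gives
\[
\Hess w=\kappa g,\qquad g(\nabla w,\nabla w)=2\kappa w,
\]
for some function $\kappa$. Differentiating the second equation shows that $\kappa$ is constant. If $\kappa=0$, then $\nabla w$ is parallel and null. This is impossible, because $\nabla w$ is normal to $\Sigma$ at a maximum of $w|_\Sigma$. So $\kappa\neq0$, and (ii) holds with $X=\nabla w$.

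Finally, Einstein metrics in dimension $n\leq3$ have constant curvature, and the cone over a hyperbolic manifold is flat.
\end{proof}

In particular, if the Cauchy hypersurface of a four-dimensional spatially compact vacuum spacetime carries no hyperbolic metric, then all its conformal symmetries are isometries. The same argument applies to scale-invariant matter.

\begin{corollary}\label{matter}
Let $(M,g)$ be spatially compact, with a vector field $X$ such that $L_Xg=2g$. Assume one of the following.
\begin{itemize}
\item[a)] The metric solves the Einstein equation with a real massless scalar field $\phi$, that is, $\Ric=d\phi\otimes d\phi$ and $\Box\phi=0$.
\item[b)] We have $n=3$, and $(g,\mathcal F)$ solves the source-free Einstein--Maxwell equations with $L_X\mathcal F=\mathcal F$.
\end{itemize}
Then $d\phi=0$, respectively $\mathcal F=0$, and the conclusion of Theorem \ref{vacuum} holds.
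\end{corollary}

\begin{proof}
Both systems satisfy the TCC and have unique maximal developments \cite{Ri,CB}. In case (a), $L_X\Ric=0$ forces $L_Xd\phi=0$, so $X\phi$ is a constant $c$. The local flow of $X$ pulls the solution back to $(e^{2s}g,\phi+cs)$ in case (a), and to $(e^{2s}g,e^s\mathcal F)$ in case (b). These rescalings are symmetries of the equations. As in the proof of Theorem \ref{vacuum}, the maximal development has a strict homothety, and so it is a cone by Theorem \ref{rigid}.

By \eqref{ricci}, $\Ric(\partial_t,\partial_t)=0$. In case (b) this quantity is a positive multiple of the electromagnetic energy density, so $\mathcal F=0$. In case (a) it gives $\partial_t\phi=0$. Then $\phi$ is a harmonic function on the closed manifold $(S,h)$, hence constant.
\end{proof}

We close with a question that our method leaves open. For general matter obeying the TCC, we need either a globally defined homothety (Theorem \ref{rigid}) or a causal generator (Corollary \ref{causal}). We do not know whether the conclusion survives for an incomplete homothetic field of arbitrary causal character when no evolution equation is available to complete its flow.

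\end{document}
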